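\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fs}{\mathfrak s}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf Fisher--Hartwig asymptotics in the Gaussian Unitary Ensemble
with non-commuting spectral parameters}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\bf Abstract.}
We find the large $n$ behaviour of the average of $\prod_j|\det(H-A_j)|^{2\al_j}$ over the Gaussian Unitary Ensemble, where the $A_j$ are Hermitian matrices which need not commute or be bounded. The formula holds in the bulk, for separated $A_j$ and all complex exponents with $\Re\al_j>-1/2$, with the optimal relative error $O(1/n)$. It contains Krasovsky's theorem for scalar $A_j$, and it gives the joint moments of characteristic polynomials of overlapping principal submatrices. For a range of real exponents we also let the $A_j$ approach each other at any mesoscopic rate.

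\section{Introduction}

Let $H$ be an $n\times n$ matrix from the Gaussian Unitary Ensemble (GUE), with density proportional to $e^{-\frac n2\Tr H^2}$. This paper is about the averages
\begin{equation}\label{av}
\E\prod_{j=1}^m|\det(H-A_j)|^{2\al_j},\qquad \Re\al_j>-\frac12,
\end{equation}
where $A_1,\dots,A_m$ are deterministic Hermitian matrices.

For scalar $A_j$, (\ref{av}) is a normalized Hankel determinant with Fisher--Hartwig singularities. Integer exponents were treated in \cite{BH2,FF,Ga}. Krasovsky \cite{K} proved the formula conjectured in \cite{FF} for complex exponents and distinct points of the bulk, with relative error $O(\ln n/n)$. His theorem has been extended to one-cut potentials and jump singularities \cite{BWW,Ch}, to multi-cut potentials \cite{CFWW}, and to two merging singularities \cite{CF}. Keles \cite{Ke}, building on Bourgade and Falconet \cite{BF}, allowed the determinants to be taken at different times of the Hermitian Ornstein--Uhlenbeck process. There the exponents are nonnegative, the singularities may be mesoscopically close, and the error is a small negative power of $n$. All these extensions use a determinantal structure. For recent work on other ensembles, see \cite{CMNN,CL}.

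A single matrix $H-A$ is the GUE with an external source. It is still determinantal \cite{BH1,BK}, and products of integer powers of its characteristic polynomial can be studied by duality \cite{De,DL}. But if the differences $A_i-A_j$ are not scalar, the matrices $H-A_j$ have different eigenvectors, and we know of no reduction of (\ref{av}) to an eigenvalue integral. We show that a Fisher--Hartwig formula holds nevertheless.

Write $\tr=\frac1n\Tr$. For Hermitian $A$, the equation
\begin{equation}\label{om}
\om=\tr M,\qquad M=(A-\om)^{-1},\qquad \Im\om>0,
\end{equation}
has at most one solution, and $\Im\om/\pi$ is the density at $0$ of the free convolution of the spectral measure of $A$ with the semicircle law \cite{Bi}. The imaginary part of (\ref{om}) gives $\tr MM^*=1$, so $|\om|\le1$. Let $\om_j,M_j$ correspond to $A_j$, and put
\[
d=\min_{i<j}|1-\tr M_iM_j^*|\qquad(d=1\mbox{ if }m=1).
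\]

\begin{theorem}
Fix $m\ge1$, $\kappa>0$ and a compact subset of the half-plane $\Re\al>-1/2$. Let $\al_1,\dots,\al_m$ belong to this set, and let $A_1,\dots,A_m$ be Hermitian $n\times n$ matrices with $\Im\om_j\ge\kappa$ and $d\ge\kappa$. Then for large $n$ the average (\ref{av}) converges absolutely, and
\begin{equation}\label{main}
\begin{split}
\E\prod_{j=1}^m|\det(H-A_j)|^{2\al_j}
=&\prod_{j=1}^m\frac{G(1+\al_j)^2}{G(1+2\al_j)}\,
\mathsf W_j^{2\al_j}
\left(\frac{4n(\Im\om_j)^2}{|1-\tr M_j^2|}\right)^{\al_j^2}\\
&\times\prod_{i<j}\big|(1-\tr M_iM_j)(1-\tr M_iM_j^*)\big|^{-2\al_i\al_j}
\Big[1+O\Big(\frac1n\Big)\Big],
\end{split}
\end{equation}
where $\mathsf W_j=|e^{n\om_j^2/2}\det(A_j-\om_j)|$ and $G$ is the Barnes function. The error is uniform in the $\al_j$ and the $A_j$.
\end{theorem}

The two hypotheses say that $0$ is in the bulk of each $H-A_j$ and that the singularities are distinct. Nothing is assumed about norms, commutators or limiting spectra. The other factors in (\ref{main}) cannot degenerate, since for all $i,j$
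\begin{equation}\label{pp}
\Re(1-\tr M_iM_j)=\tfrac12\tr|M_i-M_j^*|^2\ge\tfrac12|\om_i-\bar\om_j|^2\ge2\kappa^2 .
\end{equation}

If $A_j=2\lambda_j$ with $\lambda_j=\cos\theta_j$, then $M_j=\om_j=e^{i\theta_j}$, and the absolute value in the second line of (\ref{main}) is $2|\lambda_i-\lambda_j|$. After multiplying $H$ by $\sqrt{n/2}$ we recover Theorem 1 of \cite{K}, without the logarithm in the error. The order $1/n$ cannot be improved: by (\ref{zero}) below, $\E(\det H)^2=2ne^{-n}(1+\frac5{6n}+O(n^{-2}))$ for even $n$.

For real exponents the singularities may merge.

\begin{theorem}
Fix $\kappa,\ep_0>0$ and real $\al_1,\dots,\al_m$ with $\sum_j\min(\al_j,0)>-1/2$. If $\Im\om_j\ge\kappa$ and $d\ge n^{-1+\ep_0}$, then (\ref{main}) holds with the error $O((nd)^{-1/3})$, uniformly in the $A_j$.
\end{theorem}

The range of $d$ is optimal up to $n^{\ep_0}$, because a Painlev\'e transcendent appears at $d\asymp1/n$ already for scalars \cite{CF}. We do not prove Theorem 2 for complex exponents, and we do not treat spectral edges.

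As the $A_j$ may be unbounded, Theorem 1 applies to submatrices. Let $H_{I_j}$ be the principal submatrix with index set $I_j$, and put
\[
\mu_j=2\sqrt{|I_j|/n}\,\cos\theta_j,\qquad r_{jk}=|I_j\cap I_k|/\sqrt{|I_j||I_k|}.
\]

\noindent{\bf Corollary.} {\it Let the $\al_j$ be as in Theorem 1. If $|I_j|/n$, $\sin\theta_j$ and $|1-r_{jk}e^{i(\theta_j-\theta_k)}|$, $j\ne k$, are at least $\kappa$, then
\[
\frac{\E\prod_j|\det(H_{I_j}-\mu_j)|^{2\al_j}}{\prod_j\E|\det(H_{I_j}-\mu_j)|^{2\al_j}}
=\prod_{j<k}\prod_\pm\big|1-r_{jk}e^{i(\theta_j\pm\theta_k)}\big|^{-2\al_j\al_k}\Big[1+O\Big(\frac1n\Big)\Big].
\]}

The sets need not be nested. The right-hand side corresponds to the correlated Gaussian free fields which Borodin \cite{Bo} found for polynomial statistics of submatrices.

As in \cite{K}, we integrate a differential identity, but its parameter is the correlation $t\in[0,1]$ between $m$ copies of $H$. At $t=0$ the average factorizes. We compute each factor from a $2\times2$ Riemann--Hilbert problem in the plane of the eigenvalues of $A_j$ (Sections 2 and 4). This problem is suggested by the dualities of \cite{BH2,De,Ha}, and we solve it by the method of Deift and Zhou \cite{DZ}. The main difficulty is near $t=1$, because for complex $\al_j$ the average is smaller than the average of the modulus by a power of $n$. We show that this loss is the same for all derivatives in $t$ (Sections 3 and 5). Taylor's formula of high order then absorbs it (Section 6).

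Constants $c,C>0$ depend only on fixed parameters, and $n$ is large. An event holds {\it with overwhelming probability} (w.o.p.) if its complement has probability $O(n^{-p})$ for every $p$. We write $\xi\prec\xi'$ if $|\xi|\le n^\delta\xi'$ w.o.p.\ for every $\delta>0$. Since $H$ and $-H$ have the same law, we work with $A_j+H$.

\section{Riemann--Hilbert problem for one factor}

In Sections 2 and 4 we consider one matrix $A$, with eigenvalues $a_1,\dots,a_n$, for which (\ref{om}) has a solution. Put $u(A)=\E|\det(A+H)|^{2\al}$ and
\[
P(z)=\det(z-A),\quad W(z)=e^{nS(z)}=e^{nz^2/2}P(z),\quad q(z)=\big((z-\om)(z-\bar\om)\big)^\al .
\]
Powers are principal, so $q$ has cuts on two vertical rays. Note that $S'(\om)=0$ and $S''(\om)=1-\tr M^2$. Let
\[
f_k^\pm(z)=\sqrt{\frac n{2\pi}}\int_{\pm x>0}x^k|x|^{2\al}e^{-n(x-z)^2/2}dx\quad(k\ge0),\qquad f_{-1}^\pm=(f_0^\pm)',
\]
and $f_k=f_k^++f_k^-$. The Harish-Chandra--Itzykson--Zuber formula gives (cf.\ \cite{BH1})
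\begin{equation}\label{HC}
u(A)=\det\big(f_{k-1}(a_j)\big)_{j,k=1}^n\big/\Delta(a),
\end{equation}
where $\Delta$ is the Vandermonde determinant. Thus $u$ is an entire symmetric function of the $a_j$. It is not identically zero, since \cite{MN}
\begin{equation}\label{zero}
u(0)=\Big(\frac2n\Big)^{\al n}\prod_{j=1}^n\frac{\Gamma(\al+\frac12+\lfloor j/2\rfloor)}{\Gamma(\frac12+\lfloor j/2\rfloor)} .
\end{equation}
Assume for now that the $a_j$ are distinct and $u(A)\ne0$.

Let $\Sigma_0$ be the vertical line through $\om$. Let $\Sigma_1$ be a Lipschitz graph through $\om$ in the strip $0<\Im z\le1$, to be chosen in Section 4.1, and let $\Sigma_{-1}$ be its mirror image. Set $\chi=1$ above $\Sigma_1$, $\chi=-1$ below $\Sigma_{-1}$, and $\chi=0$ between them. To a pair of entire functions $f^\pm$ we associate the row
\begin{equation}\label{row}
[f](z)=\left(\frac{f^\pm(z)+e^{\pm2\pi i\al\chi}f^\mp(z)}{P(z)},\ \ \pm e^{nz^2/2}f^\mp(z)\right),\qquad\pm\Re(z-\om)>0 .
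\end{equation}
The $f_k^\pm$ are expressed through parabolic cylinder functions, whose classical expansions give the following as $z\to\infty$. For $k\ge0$, the numerator of the first entry of $[f_k]$ is $z^k(\pm z)^{2\al}(1+O(z^{-2}))$ and the second entry is $O(z^{-2\al-1})$. For $k=-1$, they are $O(z^{2\al-1})$ and $c_\al(\pm z)^{-2\al}(1+O(z^{-2}))$, where $c_\al=-\sqrt{n/2\pi}\,n^{-2\al}\Gamma(2\al+1)\ne0$.

Let $Y$ be the matrix with rows $[f_n+\cdots]$ and $[c_\al^{-1}f_{-1}+\cdots]$. The dots are the combinations of $f_0,\dots,f_{n-1}$ which make the sums vanish at $a_1,\dots,a_n$; they exist by (\ref{HC}). Then $Y$ solves the following problem.

\begin{enumerate}
\item[(a)] $Y$ is analytic off $\Sigma_0\cup\Sigma_{1}\cup\Sigma_{-1}$ and bounded on bounded sets.
\item[(b)] On $\Sigma_0$, and on the half $\pm\Re(z-\om)>0$ of $\Sigma_\chi$ for $\chi\in\{1,-1\}$, respectively,
\[
Y_{\rm right}=Y_{\rm left}\begin{pmatrix}e^{2\pi i\al\chi}&W\\0&e^{-2\pi i\al\chi}\end{pmatrix},\qquad
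Y_{\rm outer}=Y_{\rm middle}\begin{pmatrix}1&0\\ \pm\frac{e^{\pm2\pi i\al\chi}-1}{W}&1\end{pmatrix}.
\]
\item[(c)] $Y(z)=(I+O(1/z))\,q(z)^{\sigma_3}$ as $z\to\infty$, where $\sigma_3={\rm diag}(1,-1)$.
\end{enumerate}

By Liouville's theorem, $\det Y=1$. Let $\ell_i$ be the combination of $f_0,\dots,f_{n-1}$ with $\ell_i(a_j)=\delta_{ij}$. The row $[\ell_i]Y^{-1}$ has no jumps and vanishes at infinity. Its only singularity is a simple pole at $a_i$, with residue $(1/P'(a_i),0)Y(a_i)^{-1}$. Hence, where $\chi=0$,
\[
\ell_i(z)=\frac{P(z)}{(z-a_i)P'(a_i)}\big(Y(a_i)^{-1}Y(z)\big)_{11}.
\]
Now replace $a_j$ by $a_j'$ for $j$ in a set $I$. The numerator of (\ref{HC}) is multiplied by $\det(\ell_i(a_j'))_{i,j\in I}$, and the denominator by the same determinant formed from the Lagrange polynomials. We obtain an identity of Fay type,
\begin{equation}\label{fay}
\frac{u(A')}{u(A)}=\Theta[Y]:=
\det\left(\frac{(Y(a_i)^{-1}Y(a_j'))_{11}}{a_j'-a_i}\right)_{i,j\in I}\Big/\det\left(\frac1{a_j'-a_i}\right)_{i,j\in I}.
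\end{equation}
In particular,
\begin{equation}\label{grad}
\partial\ln u/\partial a_j=(Y^{-1}Y')_{11}(a_j).
\end{equation}

\section{Differential identity}

Let $H(s),H_1(s),\dots,H_m(s)$ be independent Hermitian Brownian motions which have the law of $H$ at $s=1$. For $t\in[0,1]$ put $T=1-t$ and
\[
X_j(s)=A_j+H(s\wedge t)+H_j((s-t)_+),\qquad 0\le s\le1 .
\]
So the matrices move together until time $t$ and independently afterwards. Define
\[
u_j(\tau,X)=\E|\det(X+\sqrt\tau H)|^{2\al_j},\qquad U_s=\prod_ju_j(1-s,X_j(s)),\qquad\Phi(t)=\E\,U_1 .
\]
Then $\Phi(1)$ is the average (\ref{av}), and $\Phi(0)=\prod_ju_j(1,A_j)$.

For $t\le s<1$ we have $\Phi(t)=\E\,U_s$. Here $U_s$ is a smooth function, with polynomially growing derivatives, of Gaussian matrices whose law depends on $t$ only through their cross-covariance. The Gaussian interpolation formula gives
\begin{equation}\label{id}
\Phi^{(K)}(t)=\E\,D^KU_s,\qquad D=\frac1n\sum_{i<j}\sum_{a,b}\partial^{(i)}_{ab}\partial^{(j)}_{ba},\qquad t\le s<1,
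\end{equation}
where $\partial^{(j)}_{ab}$ is the derivative in the $(a,b)$ entry of $X_j$.

To estimate $D^K$ we use a weighted norm. Let $F$ be a smooth unitarily invariant function and let $w>0$. In an eigenbasis of $X$, with eigenvalues $x_a$, put
\[
\|F\|_{X,w}=\max_{0\le k\le K}\ \max_{a_l,b_l}\ \frac{|\partial_{a_1b_1}\cdots\partial_{a_kb_k}F(X)|}{\prod_l\sqrt{w(x_{a_l})w(x_{b_l})}} .
\]
By invariance under diagonal unitary matrices, such a derivative vanishes unless $(b_l)$ is a permutation of $(a_l)$. In particular, only perturbations of principal blocks of size at most $K$ are involved.

\begin{lemma}\label{Lcon}
Let $\Lambda=\max_{i\ne j}\tr w_i(X_i)w_j(X_j)$. Then
\[
\Big|D^K\prod_jF_j(X_j)\Big|\le C\Lambda^K\prod_j\|F_j\|_{X_j,w_j}.
\]
\end{lemma}

\pf In the eigenbases $e^{(j)}_a$, the $(i,j)$ term of $D$ is
\[
\frac1n\sum_{a,b,a',b'}\langle e_a^{(i)},e_{b'}^{(j)}\rangle\langle e^{(j)}_{a'},e^{(i)}_b\rangle\,\partial^{(i)}_{ab}\partial^{(j)}_{a'b'} .
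\]
Expand $D^K$ and take absolute values. There is a bounded number of choices of the pairs $(i,j)$ and of the permutations matching the indices of each $F_j$. For each choice, every summation index occurs in exactly two of the $2K$ scalar products. The sum therefore factorizes into traces of products of at least two of the matrices
\[
O^{ij}_{ab}=w_i(x_a^{(i)})^{1/2}\,|\langle e^{(i)}_a,e^{(j)}_b\rangle|\,w_j(x_b^{(j)})^{1/2},\qquad i\ne j .
\]
Each trace is at most the product of the Hilbert--Schmidt norms, and $\|O^{ij}\|^2_{HS}\le n\Lambda$. The total is at most $Cn^{-K}(n\Lambda)^K\prod_j\|F_j\|_{X_j,w_j}$.\qed

For a family $\beta=(\beta_{ij}^{\pm\pm})_{i<j}$, with all four choices of signs, let
\[
\phi(\tau;\beta)=\prod_{i<j}\prod_{\pm\pm}(1-\tau\beta_{ij}^{\pm\pm})^{-\al_i\al_j}.
\]

\begin{lemma}\label{LQ}
Let $Q_j=|\det(X_j-z_j)|^{2\al_j}$ with $\Im z_j\ge cT$. Put $G_j^+=(X_j-z_j)^{-1}$, $G_j^-=(G_j^+)^*$ and $\hat\beta_{ij}^{\pm\pm}=\tr G_i^\pm G_j^\pm$. If $nT^2\ge1$, $\Lambda\ge1$ and $\tr|G_i^+||G_j^+|\le C\Lambda$ for $i\neq j$, then
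\[
D^K\prod_jQ_j=\Big[\partial_\tau^K\phi(0;\hat\beta)+O\Big(\frac{\Lambda^K}{nT^2}\Big)\Big]\prod_jQ_j .
\]
For $K=1$ this holds without the error term and for all $T>0$.
\end{lemma}

\pf The bracket is a sum of products of traces $n^{-r/2}\Tr G^\pm_{i_1}\cdots G^\pm_{i_r}$ with distinct cyclically adjacent indices and $\sum r=2K$. Estimate two of the factors $|G_{i_l}^+|^{1/2}|G_{i_{l+1}}^+|^{1/2}$ in Hilbert--Schmidt norm and the others in operator norm. This bounds such a trace by $C\Lambda(nT^2)^{-(r-2)/2}$. The number $\sum(r-2)$ is even, so the terms in which it is positive go into the error.

An application of $D$ creates a trace of length $2$, lengthens a trace by $2$, merges two traces into one of length $r+r'+2$, or splits a trace into two of total length $r+2$. None of these decreases $\sum(r-2)$. Hence on the remaining terms $D$ acts as $\sum(\al_i\al_j\beta+\beta^2\partial_\beta)$, summed over the entries $\beta=\hat\beta^{\pm\pm}_{ij}$. Applied to $\phi$, this operator gives $\partial_\tau\phi$.\qed

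With $M_j^+=M_j$ and $M_j^-=M_j^*$, we define
\[
\beta^{\pm\pm}_{ij}(t)=\frac{\tr M_i^\pm M_j^\pm}{1-t\tr M_i^\pm M_j^\pm},\qquad\phi(t)=\phi(t;\beta(0)).
\]
Then $\phi(1)$ is the product over $i<j$ in (\ref{main}), and
\begin{equation}\label{semi}
\phi(t+\tau)=\phi(t)\,\phi(\tau;\beta(t)).
\end{equation}

\section{Asymptotic analysis of the Riemann--Hilbert problem}

Put $y=\Im\om$ and $N=ny^2$. The analysis will also be applied to the matrices $X_j(t)/\sqrt T$, for which $y$ is small, so the large parameter is $N$.

\medskip
\noindent{\bf Proposition.} {\it
(i) Fix $\ep,\kappa>0$ and $K\ge1$. Suppose that $N\ge n^\ep$ and $\Re S''(\om)\ge\kappa$. If $K\ge2$, suppose also that $|a_i-a_j|\ge\delta_0:=e^{-\ln^2n}$ for $i\ne j$. Then $u(A)\ne0$, and
\[
\Big\|\frac{u}{u(A)}-\frac Q{Q(A)}\Big\|_{A,w}\le\frac CN,\qquad Q(X)=|\det(X-\om)|^{2\al},\quad w(x)=\frac1{|x-\om|}+\frac1n .
\]
(ii) Theorem 1 holds for $m=1$.}

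\subsection{The contours}

Since $\tr MM^*=1$ and $\|M\|\le1/y$, we have $|S^{(k)}(z)|\le C_ky^{2-k}$ for $k\ge2$ and $|z-\om|\le y/2$. In the variable $(z-\om)/y$, the phase $n(S(z)-S(\om))$ is thus $N$ times a function with bounded derivatives and a uniformly nondegenerate critical point. Let $\mathbb D_+,\mathbb D_-$ be the discs of radius $c_0y$ around $\om,\bar\om$, with $c_0$ small.

On $\Sigma_0$ we have $\partial_v\Re S(\Re\om+iv)=v(\tr|A-\Re\om-iv|^{-2}-1)$. The bracket decreases for $v>0$ and vanishes at $v=y$, with derivative $-\Re S''(\om)/y$. Therefore
\begin{equation}\label{W0}
|W(z)/W(\om)|\le e^{-cN(1+|z|)},\qquad z\in\Sigma_0\setminus(\mathbb D_+\cup\mathbb D_-).
\end{equation}

Let $v(x)=\inf\{v\ge0:\tr|A-x-iv|^{-2}\le1\}\le1$. Biane \cite{Bi} proved that $v$ is continuous and that $S'(x+iv(x))$ is real and increasing in $x$. This function is the derivative of $\Re S(x+iv(x))$, and it vanishes at $x=\Re\om$. Where $v>0$, we have $\Re S''\ge2v^2$ and $|\Im S''|\le1$ on the curve, and
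\[
|v'|=\frac{|\Im S''|}{\Re S''},\qquad\frac d{dx}S'(x+iv(x))=\frac{|S''|^2}{\Re S''}.
\]
So in $\mathbb D_+$ the curve has bounded slope and the last derivative is at least $\kappa/2$. By convexity, outside $\mathbb D_+$ we get $\Re S(x+iv(x))-\Re S(\om)\ge cy(y+|x-\Re\om|)$.

Let $\Sigma_1$ be the graph of $\max(v,c_1y)$, with $c_1$ small. Its Lipschitz constant is $O(y^{-2})=O(n)$. As $|P|$ increases with $|\Im z|$, lifting the curve lowers $\Re S$ by at most $c_1^2y^2/2$. Hence $|W|\ge|W(\om)|$ on $\Sigma_{\pm1}$, and
\begin{equation}\label{W1}
|W(\om)/W(z)|\le e^{-cN(1+|z|)},\qquad z\in\Sigma_{\pm1}\setminus\mathbb D_\pm .
\end{equation}

\subsection{Parametrices at $z=\om$ and $z=\bar\om$}

In $\mathbb D_+$ define $\zeta\approx\sqrt{nS''(\om)}\,(z-\om)$ by $\zeta^2/2=n(S(z)-S(\om))$. Since $|\arg S''(\om)|\le\pi/2-c$, the images of $\Sigma_0$ and $\Sigma_1$ stay within an angle $\pi/4-c$ of the imaginary and real axes, respectively. Put
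\[
g^+(\zeta)=\frac1{\sqrt{2\pi}}\int_0^\infty x^\al e^{-(x-\zeta)^2/2}dx,\quad g^-(\zeta)=e^{-i\pi\al}g^+(-\zeta),\quad p_\al=\frac{e^{-i\pi\al}\Gamma(\al+1)}{\sqrt{2\pi}} .
\]
Let $\Psi(\zeta)$ have the rows $[g]$ and $[-g'/p_\al]$. Here (\ref{row}) is taken with $P=1$ and with $e^{\zeta^2/2}$ in place of $e^{nz^2/2}$, while the sign and $\chi$ are those of the point $z$. Then $\Psi$ has the jumps (b) with $e^{\zeta^2/2}$ in place of $W$. In the sectors just described, the expansions of the parabolic cylinder functions give
\[
\Psi(\zeta)\zeta^{-\al\sigma_3}=\begin{pmatrix}1+\frac{\al(\al-1)}{2\zeta^2}+O(\zeta^{-4})&\frac{p_\al}\zeta+O(\zeta^{-3})\\[1mm]-\frac\al{p_\al\zeta}+O(\zeta^{-3})&1+O(\zeta^{-2})\end{pmatrix},
\]
where $\zeta^\al$ is cut along the image of the cut of $q$. The function $q\zeta^{-\al}$ is analytic and nonzero in $\mathbb D_+$. Hence
\[
Y_{\rm loc}=(q\zeta^{-\al})^{\sigma_3}W(\om)^{\sigma_3/2}\,\Psi(\zeta)\,W(\om)^{-\sigma_3/2}
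\]
has the same jumps there as $Y$. In $\mathbb D_-$ we replace $\om$ by $\bar\om$ and $e^{-i\pi\al}$ by $e^{i\pi\al}$.

\subsection{The small-norm problem}

Let $R=Yq^{-\sigma_3}$ outside the discs and $R=YY_{\rm loc}^{-1}$ inside. Conjugation of $R$ by a constant diagonal matrix does not change $(R(a)^{-1}R(z))_{11}$. We use it to divide the $12$ entry by $|W(\om)|y^{4\al}N^{-\al}$. Then on the two circles $R_{\rm out}=R_{\rm in}J$, with
\[
J=\begin{pmatrix}1+\frac{\al(\al-1)}{2\zeta^2}+O(N^{-2})&\fb+O(N^{-3/2})\\ \fc+O(N^{-3/2})&1+O(N^{-1})\end{pmatrix},\qquad\fb\fc=-\frac\al{\zeta^2}.
\]
On $\partial\mathbb D_+$, $\fb$ is $p_\al W(\om)q^2\zeta^{-2\al-1}$ divided by the above constant, and similarly on $\partial\mathbb D_-$. Both $\fb$ and $\fc$ are $O(N^{-1/2})$. They extend to the discs with simple poles at the centres, with residues $\fb_\pm$, $\fc_\pm$. By (\ref{W0}), (\ref{W1}) and $N\ge n^\ep$, all other jumps of $R$ are $I+O(e^{-cN(1+|z|)})$.

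The Cauchy operator on the two circles has bounded norm, by scaling. So the problem with jumps on the circles alone has a solution $R_0$, given by a Neumann series. Let $\mathfrak B$, $\mathfrak C$ and $\mathfrak E$ be the sums of the principal parts at $\om$ and $\bar\om$ of $\fb$, $\fc$ and $(\mathfrak B-\fb)\fc+\al(\al-1)/(2\zeta^2)$, respectively. A diagonal entry of the series contains an even number of off-diagonal factors, and an off-diagonal entry an odd number. Thus, at distance at least $y/4$ from $\om$ and $\bar\om$,
\begin{equation}\label{R0}
R_0=\begin{pmatrix}1+\mathfrak E+O(N^{-2})&\mathfrak B+O(N^{-3/2})\\ \mathfrak C+O(N^{-3/2})&1+O(N^{-1})\end{pmatrix}.
\end{equation}
The errors are analytic and vanish at infinity.

The full contour consists of a bounded number of Lipschitz graphs with constants $O(n)$, so its Cauchy operator has norm at most $n^C$ \cite{CMM}. The omitted jumps therefore perturb the singular integral equation by $O(e^{-cN})$, while the inverse of the unperturbed operator has norm at most $n^C$. Deforming $\Sigma_0$ slightly if $z$ is close to it, we conclude that
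\begin{equation}\label{RR0}
|R(z)-R_0(z)|+(1+|z|^2)|R'(z)-R_0'(z)|\le e^{-cN},\qquad|\Im z|\le c_1y/2 .
\end{equation}

\subsection{Calculation of the asymptotics for one factor}

By (\ref{grad}), (\ref{R0}) and (\ref{RR0}),
\begin{equation}\label{grad2}
\frac{\partial u}{\partial a_j}=u\cdot\left[\Big(\frac{q'}q+\mathfrak E'-\mathfrak B\mathfrak C'\Big)(a_j)+O\Big(\frac y{N^2|a_j-\om|^2}\Big)\right].
\end{equation}
The configurations with distinct $a_j$ and $u\ne0$ are dense, so (\ref{grad2}) holds without these two assumptions. It gives a bound $|\nabla u|\le C_n|u|$ near $A$. Since $u$ is analytic and not identically zero, it follows that $u(A)\ne0$. Also, $\mathfrak E'-\mathfrak B\mathfrak C'=O(w/N)$ on the real line. This proves (i) for $K=1$.

For general $K$, take a set $I$ of at most $K$ indices. Let $\mathbf a={\rm diag}(a_i)_{i\in I}$ and $V=w(\mathbf a)^{-1/2}$. Replace the block $\mathbf a$ by $\mathbf a+VBV$, where $B$ is a complex matrix with $\|B\|\le1/4$. We must bound the derivatives in $B$ at $B=0$. The ratio
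\begin{equation}\label{Qrat}
Q/Q(A)=\det\big(I+BV^2(\mathbf a-\om)^{-1}\big)^\al\det\big(I+BV^2(\mathbf a-\bar\om)^{-1}\big)^\al
\end{equation}
is analytic and bounded, and by (\ref{fay}) we have $u/u(A)=\Theta[R]\,Q/Q(A)$ near $B=0$.

If $z$ is within $y/2$ of $\om$ or $\bar\om$, then $\|V^2(\mathbf a-z)^{-1}\|\le2$, so $z$ is not an eigenvalue $a_j'$ of the new block. By Cauchy's determinant formula, $\Theta[R_0]$ is analytic in each of the variables $a_i,a_j'$ in the domain of (\ref{R0}), including infinity. It equals $1+O(1/N)$ when the variables lie on circles around $\om$ or $\bar\om$ with $2|I|$ distinct, equally spaced radii in $(y/4,y/2)$. By the maximum principle, $\Theta[R_0]=1+O(1/N)$ for $\|B\|\le1/4$.

If $\|B\|\le\delta_0^2$, then $|a_j'-a_j|\le n\delta_0^2$. Multiply the $j$th column of both determinants in (\ref{fay}) by $a_j'-a_j$. Both matrices become close to the identity, and (\ref{RR0}) gives $\Theta[R]-\Theta[R_0]=O(e^{-cN})$. Cauchy's estimates on these two balls prove (i), because $\delta_0^{-2K}e^{-cN}\le1/N$.

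We turn to (ii). Now $y\ge\kappa$, and $\Re S''(\om)\ge2\kappa^2$ by (\ref{pp}). With $s_k=S^{(k)}(\om)$ and $x=z-\om$,
\[
\zeta^2=ns_2x^2\Big(1+\frac{s_3x}{3s_2}+\cdots\Big),\qquad
\fb=\frac{\fb_+}x\Big(1+\frac{2\al x}{\om-\bar\om}-\frac{(2\al+1)s_3x}{6s_2}+\cdots\Big),
\]
and $\fb_+\fc_+=-\al/(ns_2)$. Collecting the principal parts, we find
\begin{equation}\label{second}
\begin{split}
\mathfrak E'-\mathfrak B\mathfrak C'={}&-\frac{\al^2}{ns_2}\left[\frac1{x^3}+\Big(\frac2{\om-\bar\om}-\frac{s_3}{2s_2}\Big)\frac1{x^2}\right]+(\om\leftrightarrow\bar\om)\\
&+\frac{\fb_+\fc_--\fb_-\fc_+}{(\om-\bar\om)(z-\om)(z-\bar\om)} .
\end{split}
\end{equation}

Write $A=\Re\om+y\hat A$ and join $0$ to $A$ by the path $x_\tau+\tau y_\tau\hat A$, $0\le\tau\le1$, where $x_\tau\in\mathbb R$ and $y_\tau>0$ are defined by
\[
x_\tau y_\tau+iy_\tau^2=\tr(\tau\hat A-i)^{-1}.
\]
Along the path, $\om=x_\tau+iy_\tau$ solves (\ref{om}), and $y_\tau\ge\kappa$ since $y_\tau$ is nonincreasing. Each eigenvalue of $(\tau\hat A-i)^{-1}$ describes an arc of length at most $\pi/2$. Hence $\om$ and $s_2$ have bounded variation, and $\int|\dot a_j||a_j-\om|^{-2}d\tau\le C$. So the errors in (\ref{grad2}) contribute $O(1/n)$ to $\ln u$.

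Let $\dot S$ be the $\tau$-derivative at fixed $z$. Then
\[
\sum_j\frac{\dot a_j}{(a_j-\om)^{k+1}}=\frac n{k!}\dot S^{(k)}(\om),\qquad\dot\om=-\frac{\dot S'(\om)}{s_2},\qquad\dot s_2=\dot S''(\om)+s_3\dot\om .
\]
The term $q'/q$ thus contributes $2\al\frac d{d\tau}\ln|W(\om)|$ to $\frac d{d\tau}\ln u$. The first line of (\ref{second}) contributes
\[
\al^2\Big(\frac{2\dot\om}{\om-\bar\om}-\frac{\dot s_2}{2s_2}\Big)+(\om\leftrightarrow\bar\om)=\al^2\frac d{d\tau}\ln\frac{y^2}{|s_2|}.
\]
The second line contributes $(\Omega_+-\Omega_-)\frac d{d\tau}\ln(W(\om)/W(\bar\om))$, where
\[
\Omega_\pm=\frac{\fb_\pm\fc_\mp}{(\om-\bar\om)^2}=\frac{h_\pm(y,s_2)}n\Big(\frac{W(\om)}{W(\bar\om)}\Big)^{\pm1}
\]
with smooth $h_\pm$ independent of $n$. This contribution equals $\dot\Omega_++\dot\Omega_-+O((|\dot y|+|\dot s_2|)/n)$, so its integral is $O(1/n)$.

Thus $u$ divided by $|W(\om)|^{2\al}(4ny^2/|s_2|)^{\al^2}$ is constant along the path up to a factor $1+O(1/n)$. At $A=0$ we have $\om=i$ and $s_2=2$. There (\ref{zero}), with the Stirling and duplication formulas for the Barnes function, gives
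\[
u(0)=\frac{G(1+\al)^2}{G(1+2\al)}e^{-\al n}(2n)^{\al^2}(1+O(1/n)).
\]
This proves (ii).\qed

\section{A priori estimates}

From now on $\Im\om_j\ge\kappa$, and $w_\eta(x)=1+(|x|+\eta)^{-1}$. We use Theorem 2 of \cite{APSSS}: for every Hermitian $A$, interval $I$ and $k\ge1$,
\begin{equation}\label{minami}
\PP(A+H\mbox{ has at least $k$ eigenvalues in }I)\le(Cn|I|)^k/k!,
\end{equation}
with an absolute constant $C$.

\subsection{Resolvents}

The next lemma is proved by the method of characteristics (see, e.g., \cite{SW}). Two-resolvent estimates of this kind, for bounded deformations of Wigner matrices, are in \cite{CEHK}. We need a version without bounds on $\|A_j\|$.

\begin{lemma}\label{Lres}
Fix $0<\ep\le1/2$ and let $\eta_0=n^{-1+\ep}$. There is a stopping time $s_*$, with $s_*>1$ w.o.p., such that the following holds for $s<s_*$, $s\le 1$.

(a) If $\max(1-s,\eta_0)\le\eta\le1$, then $X_j(s)$ has at most $Cn\eta$ eigenvalues in $[-\eta,\eta]$, and
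\[
\tr w_\eta(X_i(s))w_\eta(X_j(s))\le C\ln^2(3/\eta)/(d+T),\qquad i\ne j .
\]

(b) If $s\le t$, $\eta=1-s\ge\eta_0$ and $G_j^+=(X_j(s)-\eta\om_j)^{-1}$, then
\[
\delta_1:=\max|\tr G_j^+-\om_j|\le\frac{n^{\ep/4}}{n\eta},\quad
\delta_2:=\max|\tr G_i^\pm G_j^\pm-\beta^{\pm\pm}_{ij}(s)|\le\frac{n^{\ep/4}}{(d+\eta)\sqrt{n\eta}} .
\]
Moreover, $\|(\delta_1+\delta_2)\mathbf 1_{s<s_*}\|_{L^2}\le C\eta^{-C}/n$.
\end{lemma}

\pf Let $y$ be $0$ or a number $2^{-l}\in[\eta_0,1]$. Put
\[
M_j^y=(A_j-\om_j-iy)^{-1},\quad z(s)=\om_j+iy-s\tr M_j^y,\quad G=(X_j(s)-z(s))^{-1}.
\]
We consider the times at which $\eta=1-s+y\ge\eta_0$. Jensen's inequality gives $\tr|M_j^y|^2\le(1+2\kappa y)^{-1}$, and also $\|M_j^y-M_j\|\le Cy$. Hence $c\eta\le\Im z\le|z|\le C\eta$.

Take two such resolvents $G,G'$, or their adjoints, which belong to different matrices and have parameters $y,y'$. For a pair, $\eta$ denotes the smaller of the two values. Put
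\[
b_0=\tr GG'|_{s=0},\qquad\lambda(s)=1-(s\wedge t)b_0,\qquad\rho(s)=d+y+y'+1-s\wedge t\ge\eta .
\]
We have $|b_0|\le1-c(y+y')$ and, using (\ref{pp}), $|1-b_0|\ge cd-C(y+y')$. Therefore $|\lambda|\ge c\rho$, and $|\lambda(s')/\lambda(s)|\le C\rho(s')/\rho(s)$ for $s'\le s$.

Let $e=\tr G-\tr G|_{s=0}$, define $e'$ likewise, and let $e_2=\tr GG'-b_0/\lambda$. Let $s_*$ be the first time at which, for some choice of resolvents,
\[
|e|\ge n^{\ep/4}/(n\eta)\qquad\mbox{or}\qquad|e_2|\ge n^{\ep/4}/(\rho\sqrt{n\eta}).
\]
Before $s_*$ we have $\tr\Im G\le C$ and $|\tr\Im G\,\Im G'|\le C/\rho$. The function $w_\eta(x)$ is at most $C+C\sum_y\Im(x-z(s))^{-1}$, where the sum is over dyadic $y\in[\eta\wedge1,1]$. This gives (a) and the bound $\tr|G||G'|\le C\rho^{-1}\ln^2n$. The two inequalities in (b) hold by the definition of $s_*$.

We show that $s_*>1$ w.o.p. By It\^o's formula,
\begin{align}
de&=d\mathcal M_1+e\tr G^2\,ds,\label{ito1}\\
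d(\lambda^2e_2)&=\lambda^2\big[d\mathcal M_2+(\mathbf 1_{s<t}\,e_2^2+e\tr G^2G'+e'\tr GG'^2)\,ds\big].\label{ito2}
\end{align}
Stop all processes at $s_*$. The bracket of the martingale $\mathcal M_1$ grows at the rate $n^{-2}\tr|G|^4\le Cn^{-2}\eta^{-3}$. So $\mathcal M_1\prec1/(n\eta)$, for all $s$ simultaneously, by the Burkholder--Davis--Gundy inequality. Next, $|\tr G^2|\le(\Im\tr M_j^y+|e|)/\Im z$, whose integral from $s'$ to $s$ is $\ln(\eta(s')/\eta(s))+O(1)$. Gronwall's inequality gives $e\prec1/(n\eta)$.

The bracket of $\mathcal M_2$ grows at a rate at most
\[
Cn^{-3}\big(\|GG'G\|^2_{HS}+\|G'GG'\|_{HS}^2\big)\le C\min\Big(\frac{\ln^4n}{n\eta^2\rho^2},\ \frac1{n^2\eta^5}\Big),
\]
where the first bound uses $\|GG'G\|_{HS}\le\|G\|\Tr|G||G'|$. We apply the first bound at the times $s'$ with $\rho(s')\le2\rho(s)$. At earlier times $\rho(s')\le2\eta(s')$, and we apply the second. Then the martingale contributes $\prec1/(\rho\sqrt{n\eta})$ to $e_2(s)$.

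The drift in the square bracket of (\ref{ito2}) is $\prec n^{\ep/2}/(n\eta^2\rho)$. Since $\rho(s')\le\rho(s)+\eta(s')$, it contributes $\prec n^{\ep/2}/(\rho n\eta)\le1/(\rho\sqrt{n\eta})$. So w.o.p.\ neither threshold is reached.

Finally, let $y=y'=0$. The same Gronwall argument in $L^2$ gives $\|e\|_{L^2}\le C/(n\eta^2)$. In (\ref{ito2}), use the second bound on the bracket, and absorb $e_2^2$ by Gronwall's inequality, as $\int|e_2|ds\le C$. This gives the last claim.\qed

\subsection{Negative moments}

Several exponents in Theorem 1 may be close to $-1/2$. In that case even the convergence of (\ref{av}) does not follow from H\"older's inequality.

\begin{lemma}\label{Lint}
Under the hypotheses of either theorem, there are $\theta,C>0$ such that $\|U_1\|_{L^{1+\theta}}\le n^C|\Phi(0)|$ for all $t\in[0,1]$. In particular, $\Phi$ is continuous on $[0,1]$.
\end{lemma}

\pf Write $X_j=A_j+\sqrt t\,H+\sqrt T\,H_j$ with independent GUE matrices, and $F_j=|\det X_j|/\mathsf W_j$. The continuity follows from the bound by uniform integrability. By part (ii) of the Proposition, $\E F_j^p\le n^C$ for each $p>-1$, and $|\Phi(0)|\ge n^{-C}\prod\mathsf W_j^{2\Re\al_j}$. For Theorem 2, H\"older's inequality finishes the proof.

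For Theorem 1, bound $F_j^{2(1+\theta)\Re\al_j}$ by $F_j^p+F_j^{-\gamma'}$ with $\gamma'<1$, and apply H\"older's inequality. As the hypotheses pass to subfamilies, it suffices to prove that
\begin{equation}\label{neg}
\E\prod_jF_j^{-\gamma}\le n^C\qquad\mbox{for each }0<\gamma<1 .
\end{equation}

{\it Step 1. For each integer $k\ge1$ and all $0<\eta\le1/n$,}
\begin{equation}\label{reg}
\E|\det(X_j+i\eta)|^{-2k}\le\eta^{-C}\mathsf W_j^{-2k}.
\end{equation}
By the resolvent identity, the operators $\sum\partial_{ab}\partial_{ba}$ and $\sum\partial_{z_l}^2$ agree on the function $\Delta(z)\prod_l\det(z_l-X)^{-1}$. This gives the known duality (cf.\ \cite{De})
\[
\E\prod_{l=1}^{2k}\frac1{\det(z_l-X_j)}=\frac{(n/2\pi)^k}{\Delta(z)}\int\Delta(\xi)\prod_{l=1}^{2k}\frac{e^{n\xi_lz_l-nz_l^2/2}}{W(\xi_l)}\,d\xi_l ,
\]
where $\xi_l$ runs over the horizontal line through $z_l$ and $W$ corresponds to $A_j$. Take for the $z_l$ the points $\pm il\eta/k$, $1\le l\le k$. The left-hand side is then at least that of (\ref{reg}). Moving the contours to $\Sigma_{\pm1}$ and using (\ref{W1}) proves (\ref{reg}).

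\medskip
{\it Step 2. Let $\fs$ be the least singular value of the map
\[
\mathcal L(v_1,\dots,v_m)=\Big((X_jv_j)_j,\ \sqrt t\sum_jv_j,\ (\sqrt T\,v_j)_j\Big),\qquad v_j\in\mathbb C^n .
\]
Then $\PP(\fs\le\delta)\le\delta^{cn}$ for all $\delta\le c$.}

We use a net argument. Since $\fs\ge\sqrt T$, we may assume that $T\le\delta^2$. Let $\fs_J$ be the least singular value of $\mathcal L$ on vectors supported on $J\subset\{1,\dots,m\}$. Fix a small $\vartheta>0$. If $\fs\le\delta$, take a minimal nonempty $J$ with $\fs_J\le h:=\delta^{\vartheta^{m-|J|}}$. Then $|J|=r+1\ge2$, and $\fs_{J\setminus\{i\}}>h^\vartheta$ for $i\in J$. Let $v$ be a unit vector supported on $J$ with $\|\mathcal Lv\|\le h$. Deleting $v_i$ from $v$ shows that $\|v_i\|\ge h^\vartheta/4$. Applying $\mathcal L$ to $(c_jv_j)_{j\in J\setminus\{i\}}$ then gives
\begin{equation}\label{indep}
\Big\|\sum_{j\in J\setminus\{i\}}c_jv_j\Big\|\ge\tfrac18h^{2\vartheta}\max|c_j| .
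\end{equation}
Outside an event of probability $h^n$, the norms of $H$ and $H_j$ are at most $L=\ln(1/h)$. Then $\|(A_j+\sqrt tH)v_j\|\le2Lh$. So the points $p_j=(v_j,A_jv_j)$ of the graphs of the $A_j$ satisfy
\begin{equation}\label{graphs}
\|p_j\|\le CL,\qquad\Big\|\sum_{j\in J}p_j\Big\|\le CLh .
\end{equation}

We claim that the map $(p_j)\mapsto\sum p_j$, on the direct sum of the graphs, has at least $(1+c_2)n$ singular values above $c_2$, for some $c_2>0$. Put $N_j=(A_j-i)^{-1}$ and parametrize the graphs by $(N_jx,x+iN_jx)$. On two summands $j\ne k$, the map becomes ${\rm diag}(N_j-N_k,I)$ after boundedly invertible changes of variables. Moreover,
\[
M_j-M_k=M_j(A_j-i)(N_j-N_k)(A_k-i)M_k+(\om_j-\om_k)M_jM_k .
\]
Taking the trace and using (\ref{pp}) gives $|\om_j-\om_k|^2\le C\tr|N_j-N_k|^2$. Hence
\[
\kappa^2\le d^2\le\tr|M_j-M_k|^2\le C\tr|N_j-N_k|^2 .
\]
As $\|N_j-N_k\|\le2$, the claim follows.

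Consequently, the deterministic set defined by (\ref{indep}) and (\ref{graphs}) has an $Lh$-net with at most $C^nh^{-2(r-c_2)n}$ points. At the point of the net nearest to $(p_j)$ we have $\|(A_j+\sqrt tH)v_j\|\le CL^2h$. For a fixed point, by (\ref{indep}), this confines an $(n-r)\times r$ off-diagonal block of $H$, in a suitable basis, to a ball of radius $CL^2h^{1-2\vartheta}$. That has probability at most $(CL^2h^{1-2\vartheta})^{2r(n-r)}$. With $\vartheta=c_2/(4m)$, a union bound over the net and over $J$ completes the step.

\medskip
{\it Step 3.} Let $\mu=(1-\gamma)/2$, $0<\eta\le1/n$, and
\[
\mathcal F_\eta=\prod_j\big|\det(X_j+i\eta)/\mathsf W_j\big|^{-\gamma},\qquad\varphi(x)=x(x^2+\eta^2)^{-\mu/2}(1+x^2)^{(\mu-1)/2}.
\]
We have $|\varphi|\le1$ and $(1-\mu)/(1+x^2)\le x\varphi'/\varphi\le1$. So the divided differences satisfy $0\le\varphi[x,x']\le C/|x|$, and
\begin{equation}\label{hardy}
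\varphi'(x)-\frac{\gamma x\varphi(x)}{x^2+\eta^2}\ge c(x^2+\eta^2)^{-\mu/2}-C .
\end{equation}
We integrate by parts along a field which pushes the eigenvalues of one matrix $X_k$ away from $0$ and hardly moves the small eigenvalues of the others.

The left inverse $(\mathcal L^*\mathcal L)^{-1}\mathcal L^*$ has norm $1/\fs$ and derivatives $O(\fs^{-2})$. Its $k$th block row consists of matrices $B_j,V_0,V_j$ such that
\[
\Xi_j:=\sqrt t\,V_0+\sqrt T\,V_j=\delta_{jk}I-B_jX_j .
\]
With $\varphi=\varphi(X_k)$, consider the vector field
\[
\dot H=\sqrt t\,V_0^*\varphi V_0,\qquad\dot H_j=\sqrt t\,(V_0^*\varphi V_j+V_j^*\varphi V_0)+\sqrt T\,V_j^*\varphi V_j ,
\]
for which $\dot X_j=\Xi_j^*\varphi\,\Xi_j$. Put $Z=n^C(1+\fs^{-3})(1+\|H\|+\sum\|H_j\|)$. Since $(\Xi_j-\delta_{jk}I)X_j(X_j^2+\eta^2)^{-1}$ has norm at most $1/\fs$, the derivative of $\ln\mathcal F_\eta$ along the field is
\[
-\gamma\Tr X_k\varphi(X_k)(X_k^2+\eta^2)^{-1}+O(Z).
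\]
The derivative of the logarithm of the Gaussian density is $O(Z)$. In the eigenbasis of $X_k$ we have $(\Xi_k)_{aa}=1+O(|x_a|/\fs)$ and $|(\Xi_k)_{aa}|\le2/\fs$. So the divergence of the field is
\[
\sum_{a,b}\varphi[x_a,x_b]\overline{(\Xi_k)_{aa}}(\Xi_k)_{bb}+O(Z)\ge\Tr\varphi'(X_k)-O(Z).
\]
By Step 2, each fixed moment of $Z$ is at most a power of $n$, and a cutoff near $\fs=0$ leaves no boundary term. Integration by parts and (\ref{hardy}) give, after increasing $C$ in $Z$,
\[
\E\,\mathcal F_\eta\,g^\mu\le\E\,\mathcal F_\eta Z,\qquad g=\max_k\|(X_k+i\eta)^{-1}\| .
\]
The right-hand side is finite, and the event $g^\mu>2Z$ accounts for at most half of it. Hence
\[
\E\,\mathcal F_\eta\le\E\,\mathcal F_\eta Z\le2\,\E\,\mathcal F_\eta Z\,\mathbf 1_{g^\mu\le2Z}.
\]
If $g^\mu\le2Z$ and $2^{l-1}\le Z<2^l$, then $\mathcal F_\eta\le C\mathcal F_{\eta_l}$ with $\eta_l=2^{-(l+1)/\mu}/n$. By (\ref{reg}) and H\"older's inequality, $\|\mathcal F_{\eta_l}\|_{L^2}\le\eta_l^{-C}$. Therefore
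\[
\E\,\mathcal F_\eta\le C\sum_{l\ge1}2^l\eta_l^{-C}\,\PP(Z\ge2^{l-1})^{1/2}\le n^{C'}.
\]
Letting $\eta\to0$ proves (\ref{neg}).\qed

\subsection{Derivatives near $t=1$}

\begin{lemma}\label{Lmic}
Let $t<1$, $\tau=\min(T,1/n)$ and $s=1-\tau$. For each $K\ge1$ there is a random variable $\mathcal Z\ge0$ such that
\[
|D^KU_s|\le(n\tau)^{-K}\,\E\big[\mathcal Z|U_1|\ \big|\ X_1(s),\dots,X_m(s)\big].
\]
It satisfies $\mathcal Z\prec d^{-K}$ and $\|\mathcal Z\|_{L^p}\le n^C\tau^c$ for each $p$, with $c,C$ depending on $p$ and $K$.
\end{lemma}

\pf We first estimate $\|u_j(\tau,\cdot)\|_{X,w_\sigma}$, where $X=X_j(s)$ and $\sigma=\sqrt{\tau/n}\le1/n$. The idea is to express a perturbation of a block of $X$ as a congruence, under which the determinant is multiplied by an explicit factor.

Work in an eigenbasis of $X$, and write $X_j(1)=X+\sigma\mathsf G$, where $\mathsf G$ has standard Gaussian entries. Take a set $I$ of at most $K$ indices, ordered so that $|x_a|$ is nonincreasing. Let $E$ be the diagonal matrix of the signs $\pm1$ of these $x_a$, and let $V={\rm diag}(|x_a|+\sigma)^{1/2}$. For small Hermitian $B$, write $E+B=LEL^*$, where $L$ is lower triangular, smooth in $B$, and equal to the identity at $B=0$. By the ordering, $g=VLV^{-1}$ has bounded derivatives in $B$. Also $VEV+VBV=g\,VEV\,g^*$.

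Let $X'$ be $X_j(1)$ with the rows and columns in $I$ removed, and let $x_l'$ be its eigenvalues. Let $\xi_l\in\mathbb C^I$ be the columns of the off-diagonal block of $\mathsf G$ in the eigenbasis of $X'$. Schur's formula gives
\[
\det(X_j(1)+VBV)=\det X'\cdot\det\Big(gVEVg^*+\sigma h-\sigma^2\sum_{|x_l'|\le1/n}\frac{\xi_l\xi_l^*}{x_l'}\Big),
\]
\[
h=\mathsf G_{II}-E-\sigma\sum_{|x_l'|>1/n}\frac{\xi_l\xi_l^*}{x_l'} .
\]
Let $Z_j$ be the sum of $1$, of $\tr(|X_j(1)|+1/n)^{-1}$, and of the largest modulus of an entry of $\mathsf G_{II}$ or $\xi_l$, over all $I$ and $l$. By (\ref{minami}) on dyadic intervals, $\|Z_j\|_{L^p}\le C_p\ln n$. By interlacing, the first sum above has $O(Z_j)$ terms, and $\|h-\mathsf G_{II}\|\le CZ_j^3$.

Condition on $X'$ and on the $\xi_l$ with $|x'_l|>1/n$. Then $h$ and the remaining $\xi_l$ are independent Gaussian variables of unit variance. Substitute $h\to ghg^*$ and $\xi_l\to g\xi_l$ in the integral over them. The determinant becomes $|\det g|^2\det X_j(1)$. All other dependence on $B$ is in the Gaussian density and the Jacobian, whose logarithmic derivatives at $B=0$ are $O(Z_j^C)$. Hence
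\[
\|u_j(\tau,\cdot)\|_{X,w_\sigma}\le C\,\E\big[Z_j^C|\det X_j(1)|^{2\Re\al_j}\ \big|\ X\big].
\]

The increments after time $s\ge t$ are independent. So Lemma \ref{Lcon} gives the required inequality with
\[
\mathcal Z=C(n\tau\Lambda)^K\prod_jZ_j^C,\qquad\Lambda=\max_{i\ne j}\tr w_\sigma(X_i(s))w_\sigma(X_j(s)).
\]
Since $w_\sigma\le(\eta_0/\sigma)w_{\eta_0}$, Lemma \ref{Lres}(a) with arbitrarily small $\ep$ yields $n\tau\Lambda\prec1/d$. Also $n\tau\Lambda\le4n^2$ and $\Lambda\le(1+\max_j\|X_j(s)^{-1}\|)^2$. By (\ref{minami}), $\E\Lambda^{1/4}\le Cn$, so every moment of $n\tau\Lambda$ of order at least $1$ is at most $n^C\tau^{1/4}$.\qed

\section{Proof of Theorems 1 and 2}

Part (ii) of the Proposition gives the asymptotics of $\Phi(0)$. It remains to compare $\Phi(1)/\Phi(0)$ with $\phi(1)$.

Let $T\ge\eta_0$ and suppose that $t<s_*$. We first check that part (i) of the Proposition applies to $X_j/\sqrt T$, where $X_j=X_j(t)$. Equation (\ref{om}) for this matrix reads
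\[
\psi(z):=z-T\tr(X_j-z)^{-1}=0,\qquad z=\sqrt T\,\om,
\]
and then $S''(\om)=\psi'(z)$. At $z_j=T\om_j$ we have
\[
|\psi(z_j)|\le T\delta_1,\qquad\Re\psi'(z_j)=2T\tr(\Im G_j^+)^2+O(\delta_1).
\]
By Lemma \ref{Lres}(a), for a large constant $L$ the eigenvalues outside $[-LT,LT]$ contribute less than $\kappa/4$ to $\tr\Im G_j^+\ge\kappa-\delta_1$. On this interval $\Im(x-z_j)^{-1}\ge c/T$, so $\Re\psi'(z_j)\ge c$. Also $|\psi''|\le C/T$ within $cT$ of $z_j$. By Rouch\'e's theorem, $\psi$ has a zero $z_j+O(T\delta_1)$. At this zero $\Re\psi'\ge c/2$ and $N\asymp nT$.

Let $Q_j(X)=|\det(X-z_j)|^{2\al_j}$. By (\ref{Qrat}), replacing the zero of $\psi$ by $z_j$ costs $O(\delta_1)$. The Proposition thus gives
\begin{equation}\label{uQ}
\Big\|\frac{u_j(T,\cdot)}{u_j(T,X_j)}-\frac{Q_j}{Q_j(X_j)}\Big\|_{X_j,w_T}\le C\Big(\delta_1+\frac1{nT}\Big).
\end{equation}
For $K\ge2$ this also requires all eigenvalue gaps of $X_j$ to exceed $\delta_0$. We use that case only for $t\ge1/2$, and then the gap condition holds w.o.p. Indeed, w.o.p.\ the spectrum lies within distance $3$ of that of $A_j$, and (\ref{minami}) with $k=2$ bounds the probability of a smaller gap there by $Cn^3\delta_0$.

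Let $\mathcal G$ be the event that $t<s_*$ and, if $K\ge2$, that the gap condition holds. On $\mathcal G$, Lemmas \ref{Lcon}--\ref{Lres} and (\ref{uQ}) give
\begin{equation}\label{DU}
D^KU_t=U_t\left[\partial_\tau^K\phi(0;\hat\beta)+O\Big(\Lambda^K\Big(\delta_1+\frac1{nT^2}\Big)\Big)\right],\qquad\Lambda=\frac{C\ln^2(3/T)}{d+T},
\end{equation}
provided $nT^2\ge1$. For $K=1$ this holds for all $T\ge\eta_0$, with $nT$ in place of $nT^2$.

The complement of $\mathcal G$ contributes $O(n^{-p})|\Phi(0)|$ to $\E\,U_t$ and $\E\,D^KU_t$, for every $p$. This follows from H\"older's inequality and Lemmas \ref{Lint} and \ref{Lmic}, because $D^KU_t$ is a conditional expectation of $D^KU_s$ for $s\ge t$.

\medskip
\noindent{\it Proof of Theorem 1.} Take $\ep=1/2$ in Lemma \ref{Lres}, and let $T\ge n^{-1/2}$. The process $s\mapsto u_j(1-s,X_j(s))$ is a martingale. By (\ref{uQ}) with $K=1$, applied at the times $s\le t$, its bracket grows before $s_*$ at a rate at most $C|u_j|^2\tr w_{1-s}(X_j)^2\le C|u_j|^2/(1-s)$. It\^o's formula for $|u_j|^{2m}$ and H\"older's inequality give
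\[
\|U_t\mathbf 1_{\mathcal G}\|_{L^2}\le T^{-C}|\Phi(0)| .
\]
As $d\ge\kappa$, the numbers $\hat\beta$ are bounded on $\mathcal G$, and $1/\phi$ and all derivatives of $\phi$ are bounded on $[0,1]$. By (\ref{semi}), $\partial_\tau^K\phi(0;\hat\beta)=\phi^{(K)}(t)/\phi(t)+O(\delta_2)$. Moreover, $\Lambda^K\le C_K/T$. So (\ref{id}), (\ref{DU}) and the $L^2$ bound of Lemma \ref{Lres} yield
\begin{equation}\label{ode}
\Big|\Phi^{(K)}(t)-\frac{\phi^{(K)}(t)}{\phi(t)}\Phi(t)\Big|\le\frac{C_K}{nT^{C_0}}|\Phi(0)|,
\end{equation}
with an exponent $C_0$ {\it independent of} $K$.

Put $\mathcal E=\Phi/\Phi(0)-\phi$. Integrating (\ref{ode}) with $K=1$ from $0$ to $t$, and substituting the result in (\ref{ode}), we obtain
\begin{equation}\label{far}
|\mathcal E^{(k)}(t)|\le C_kn^{-1}T^{-C_0},\qquad k\ge0,\quad n^{-1/2}\le T\le1/2 .
\end{equation}
For $T\le n^{-1/2}$ we use (\ref{id}), Lemmas \ref{Lint} and \ref{Lmic}, and H\"older's inequality. Since $\mathcal Z\prec1$ and its moments are polynomially bounded, $\|\mathcal Z\|_{L^p}\le C_{K,p}\,n$. After increasing $C_0$, still independently of $K$, we get the two bounds
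\begin{equation}\label{near}
|\mathcal E^{(K)}(t)|\le C_Kn^{C_0}\Big(1+\frac1{nT}\Big)^K,\qquad|\mathcal E^{(K)}(t)|\le n^{C_K}T^{c_K-K}.
\end{equation}
Fix $K>2C_0+2$. Since $\mathcal E$ is continuous at $1$, Taylor's formula gives
\[
|\mathcal E(1)|\le\sum_{k<K}|\mathcal E^{(k)}(\tfrac12)|+\int_0^{1/2}T^{K-1}|\mathcal E^{(K)}(1-T)|\,dT .
\]
By (\ref{far}), the sum and the integral over $T\ge n^{-1/2}$ are $O(1/n)$. By the second bound in (\ref{near}), so is the integral over $T\le n^{-C_1}$, if $C_1$ is large. By the first bound, the remaining part is $O(n^{C_0}(n^{-K/2}+n^{-K}\ln n))$. Thus $\mathcal E(1)=O(1/n)$.\qed

\noindent{\it Proof of Theorem 2.} Now $U_s\ge0$, $n^{-C}\le\phi\le n^C$ and $|\phi'/\phi|\le C/d$. We need only $K=1$. Take $\ep$ small and $p$ large. By Lemmas \ref{Lint} and \ref{Lmic}, the integral of $|\Phi'|$ over $T\le n^{-C_1}$ is at most $n^{-p}\Phi(0)$ for large $C_1$. For $T\ge n^{-C_1}$,
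\[
\Big|\Phi'-\frac{\phi'}\phi\Phi\Big|\le r(T)\Phi+n^{-p}\Phi(0),\qquad
r(T)=\begin{cases}\dfrac{Cn^\ep}{(d+T)\sqrt{nT}},&T\ge\eta_0,\\[3mm] \dfrac{Cn^\ep}d\Big(1+\dfrac1{nT}\Big),&T<\eta_0 .\end{cases}
\]
The first case follows from (\ref{DU}) and Lemma \ref{Lres}(b), and the second from Lemma \ref{Lmic}. The integral of $r$ over $[n^{-C_1},1]$ is $O(n^{3\ep}(nd)^{-1/2})$, which is $O((nd)^{-1/3})$ if $\ep\le\ep_0/18$. Gronwall's inequality for $\Phi/\phi$ completes the proof.\qed

\noindent{\it Proof of the Corollary.} Let $\Pi_j$ be the coordinate projection onto $I_j$, and take $A_j=\mu_j\Pi_j+L(I-\Pi_j)$. As $L\to\infty$ with $n$ fixed,
\[
\om_j\to\sqrt{|I_j|/n}\,e^{i\theta_j},\qquad M_j\to\sqrt{n/|I_j|}\,e^{i\theta_j}\Pi_j,
\]
and $L^{|I_j|-n}|\det(H-A_j)|\to|\det(H_{I_j}-\mu_j)|$. So Theorem 1 applies for all large $L$, with a smaller $\kappa$. Applied with the exponents $(1+\theta)\Re\al_j$, it shows that the normalized products are uniformly integrable. We may therefore pass to the limit in (\ref{main}), for the product and for each factor.\qed

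\end{document}
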